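\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rems}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\feas}{\mathbf{FEAS}_\R}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\nc}{\mathbf{NC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\begin{document}
\title{An Elementary Proof of the Complexity Threshold\\ for Real Fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
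\maketitle

\begin{abstract}
Bihan, Rojas, and Stella showed that deciding whether an honestly $n$-variate
polynomial with $m$ terms has a real root is in $\nc_1$ for $m=n+1$, in $\pp$
for $m=n+2$ and fixed $n$, and $\np$-hard once $n+n^\eps$ terms are allowed.
Their argument rests on $A$-discriminants, Viro's Theorem, and Baker's Theorem.
We prove their theorem in full without invoking any of the three. The geometry
reduces to one application of the arithmetic-geometric mean inequality, which
treats all orthants, coordinate subspaces, and degenerate supports together.
The arithmetic reduces to a crude lower bound for linear forms in logarithms of
integers, which we prove from the pigeonhole principle, a Vandermonde
determinant, and one real integral.
\end{abstract}

\section{Introduction and Main Results}

The {\bf real feasibility problem}, $\feas$, asks whether some given
polynomials with integer coefficients have a common real zero. For a single
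sparse polynomial, Bihan, Rojas, and Stella \cite{brs04} found that the problem
passes from easy to $\np$-hard when the number of terms only slightly exceeds
the number of variables. Our purpose is to prove their theorem briefly and from
first principles. We begin with the notation needed to state it.

\begin{dfn}
Write $f\in\R[x_1,\ldots,x_n]$ as $\sum_{j=1}^m c_jx^{a_j}$, with nonzero
coefficients $c_j$ and distinct exponent vectors $a_j$. Its {\bf support} is
$\supp(f):=\{a_1,\ldots,a_m\}$, and $\dim\supp(f)$ is the dimension of the
affine span of this set. When the $c_j$ are integers, $f$ is encoded by listing
its coefficients and exponents in binary, and its {\bf size} is the number of
digits used. For a family $\cF$ of polynomials or systems, $\feas(\cF)$ is the
problem $\feas$ with the input promised to lie in $\cF$. \dia
\end{dfn}

\begin{thm}\label{thm:main} {\rm \cite[Thm.\ 1]{brs04}}
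Consider the following families over $\Z[x_1,\ldots,x_n]$, where $n$ is allowed
to vary except in $\cB_n$:
\begin{itemize}
\item[$\cA$:] the $f$ with exactly $1+\dim\supp(f)$ terms;
\item[$\cB_n$:] the $f$ with exactly $2+\dim\supp(f)$ terms;
\item[$\cC_\eps$:] the $f$ that are sums of squares of polynomials, have at
most $n+n^\eps$ terms, and satisfy $\dim\supp(f)=n$;
\item[$\cS$:] the systems of $k\geq n\geq 1$ polynomials, each a linear
trinomial or a binomial of degree at most $2$.
\end{itemize}
Then:
\begin{enumerate}
\item $\feas(\cA)\in\nc_1$.
\item $\feas(\cB_n)\in\pp$ for each {\bf fixed} $n$.
\item $\feas(\cS)$ is $\np$-hard.
\item $\feas(\cC_\eps)$ is $\np$-hard for each {\bf fixed} $\eps>0$.
\end{enumerate}
\end{thm}

\begin{rems}
Most of the difficulty lies in Assertion (2). The proof in \cite{brs04} splits
$\R^n$ into $3^n$ pieces, normalizes exponents by Hermite and Smith
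factorizations, and recurses on degenerate circuits. It determines the topology
of each zero set through discriminant chambers, Viro's Theorem, and results on
zero sets at infinity. The sign of a discriminant is then found using gcd-free
bases and Baker's Theorem \cite{baker77}. The later account \cite{brs09} keeps
the same main tools, with the Nesterenko--Matveev estimate in place of
Baker's. \dia
\end{rems}

We replace this apparatus by two statements, both proved below. For the first,
note that a polynomial with no constant term vanishes at the origin $\bO$. So,
changing sign if necessary, we may assume $f(\bO)>0$. Then $f$ has a real root
iff it takes a value $\leq 0$, and the shape of its zero set is irrelevant.

\begin{dfn}
A term $c_jx^{a_j}$ is {\bf bad} if $c_j<0$ or some coordinate of $a_j$ is odd.
Otherwise it is nonnegative on $\R^n$, and we call it {\bf good}. A
{\bf vertex} of $\supp(f)$ is a point of $\supp(f)$ that is not a convex
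combination of the others. \dia
\end{dfn}

\begin{thm}\label{thm:root}
Suppose $f=\sum_{j=1}^m c_jx^{a_j}\in\R[x_1,\ldots,x_n]$ satisfies $f(\bO)>0$
and $m\leq 2+\dim\supp(f)$.
\begin{enumerate}
\item If no term is bad then $f$ has no real root.
\item If the exponent of some bad term is a vertex then $f$ has a real root.
\item In all other cases $m=2+\dim\supp(f)$, there is just one bad term
$c_kx^{a_k}$, and $a_k$ is uniquely a convex combination
$\sum_{j\neq k}\lambda_ja_j$. Put
\[ J:=\{j\neq k \mid \lambda_j>0\} \qquad\text{and}\qquad
\Theta:=\prod_{j\in J}(c_j/\lambda_j)^{\lambda_j}. \]
Then $f$ has a real root iff either $|c_k|>\Theta$, or $|c_k|=\Theta$ and
\begin{equation}\tag{$\star$}
\text{every $x^{a_j}$ with $j\notin J\cup\{k\}$ contains a variable absent from
$x^{a_k}$.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{ex}
Both $(1-x)^2+x^2y^2$ and $(1-xy)^2+x^2$ lie in $\cB_2$ and have
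$|c_k|=\Theta=2$. The first satisfies $(\star)$ and vanishes at $(1,0)$. The
second violates $(\star)$ and has no real root, although its infimum is
$0$. \dia
\end{ex}

\begin{rems}
The ideas behind Theorem \ref{thm:root} come from the study of nonnegative
polynomials. The role of vertices is classical (see \cite{rez78}), and Reznick
\cite{rez89} made systematic use of the arithmetic-geometric mean inequality.
The closest result is that of Iliman and de Wolff \cite{idw}, who call $\Theta$
the {\bf circuit number} and show that it decides nonnegativity for a simplex
with one interior point; see also \cite{cs}, and \cite{dressler} for the zeros
of such polynomials. For positive roots, the same threshold appears in
\cite{brs04,brs09} as the vanishing of a discriminant. Here we observe that the
inequality, supplemented by $(\star)$, settles feasibility over all of $\R^n$
for every support in question. \dia
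\end{rems}

\subsection{Comparing Products of Powers}

Comparing $|c_k|$ with $\Theta$ by multiplying out would take exponentially
many digits. One approximates logarithms instead, and our second statement says
how much accuracy is enough.

\begin{thm}\label{thm:gap}
For each $r\geq1$ there is a positive integer $C_r$ with the following
property. Let $h\geq2$, $\alpha_1,\ldots,\alpha_r$, and $b_1,\ldots,b_r$ be
integers with $1\leq\alpha_i\leq2^h$ and $|b_i|\leq2^h$ for all $i$, and let
$\Lambda:=b_1\log\alpha_1+\cdots+b_r\log\alpha_r$. Then either $\Lambda=0$ or
$|\Lambda|\geq 2^{-h^{C_r}}$.
\end{thm}

\begin{cor}\label{cor:sign}
For fixed $r$, one can decide whether $\Lambda$ is negative, zero, or positive
in time polynomial in $h$.
\end{cor}

\begin{rems}
Neither statement is new. Theorem \ref{thm:gap} is a weak consequence of the
estimates in \cite{baker77,matveev}, and Corollary \ref{cor:sign} is deduced
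from such estimates in \cite{brs04,brs09,esy} (the last of which credits Shub).
Our point is that the weak form has a short proof. We follow the method of
Gelfond and Baker \cite{baker66} (see \cite{harper} for an exposition): build
an auxiliary exponential sum and extrapolate its zeros. Since the $\alpha_i$
are positive integers and any polynomial in $h$ will do, we need no heights,
complex analysis, or zero estimates beyond Vandermonde's determinant. The
repeated extrapolation also collapses to one step, through a weighted form of
the classical device of examining a first nonzero value. For comparison,
Waldschmidt's simple proof of a first lower bound \cite[Ch.\ 7]{wald}, which
covers algebraic $\alpha_i$, takes sixteen pages and follows chapters on
heights, interpolation determinants, and zero estimates. What we give up is the
degree of the polynomial running time, which is much smaller in
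\cite{brs09}. \dia
\end{rems}

\begin{rems}
Every proof of Assertion (2) yields a way to compare products of powers. Given
positive integers $\alpha_i,\beta_i,u_i$ for $1\leq i\leq n$, set
$B:=1+\sum_i u_i$. After clearing denominators,
\[ 1+\sum_{i=1}^n \frac{u_i\alpha_i}{\beta_i}\,x_i^{2B}
   -B\prod_{i=1}^n x_i^{2u_i} \]
lies in $\cB_n$, and by Theorem \ref{thm:root} it has a real root iff
$\prod_i\alpha_i^{u_i}\leq\prod_i\beta_i^{u_i}$. So the arithmetic step is
intrinsic to the problem. \dia
\end{rems}

Section \ref{sec:back} lists the textbook facts we use and states two lemmas.
Section \ref{sec:proofs} proves the three theorems, and Section
\ref{sec:hermite} supplies the one deferred proof. A reader content to quote
Baker's Theorem, as earlier proofs do, can skip both lemmas and the proof of
Theorem \ref{thm:gap}.

\section{Background and Ancillary Results}\label{sec:back}

We work in the Turing model, and $\nc_1$ refers to uniform Boolean circuits of
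bounded fan-in and logarithmic depth. Besides calculus, Vandermonde's
determinant, and the weighted arithmetic-geometric mean inequality, we take
only the following for granted.
\begin{itemize}
\item Rational linear systems can be solved in polynomial time
\cite[Ch.\ 3]{schrijver}.
\item Each point of a finite set $A\subset\R^n$ is a convex combination of
vertices of $A$, and each vertex is the unique maximizer on $A$ of some linear
function \cite[Ch.\ 2]{ziegler}.
\item {\bf Positive 1-in-3 SAT} is $\np$-complete \cite{schaefer},
\cite[Problem LO4]{gj}. This problem asks, given a list of three-element
subsets of $\{1,\ldots,\ell\}$, whether some set meets each of them in exactly
one element.
\end{itemize}

Our two lemmas are needed only for Theorem \ref{thm:gap}. The first is a crude
form of Siegel's Lemma.

\begin{lemma}\label{lemma:siegel}
Consider $M\geq1$ linear forms with integer coefficients in $D\geq3M$
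variables. Suppose that in each form the absolute values of the coefficients
sum to at most $X$, a positive integer. Then the forms have a common zero
$p\in\Z^D\setminus\{\bO\}$ with all entries in $[-X,X]$.
\end{lemma}

\noindent{\bf Proof:}
The forms map $\{0,\ldots,X\}^D$ into $\{-X^2,\ldots,X^2\}^M$. The second set
is smaller than the first, since $2X^2+1<(X+1)^3$. Take $p$ to be the
difference of two points with the same image. \qed

\medskip
The second lemma approximates $e^{su}$ using exponentials of at most half the
rate. The construction goes back to Hermite; see also Mahler \cite{mahler}.

\begin{lemma}\label{lemma:hermite}
Let $K\geq1$ and $s\geq2$ be integers, and put $N:=K\lfloor s/2\rfloor$. There
are real numbers $w_{j,k}$, indexed by the integers $1\leq j\leq s/2$ and
$0\leq k<K$, such that $\sum_{j,k}|w_{j,k}|\leq(2s)^N$ and
\[ \Big|e^{su}-\sum_{j,k}w_{j,k}\,u^ke^{ju}\Big|\leq e^{su}\,\frac{(su)^N}{N!}
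\qquad\text{for all } u\geq0. \]
\end{lemma}

\noindent
We prove Lemma \ref{lemma:hermite} in Section \ref{sec:hermite}.

\section{The Proofs of Our Main Results: Theorems \ref{thm:gap},
\ref{thm:root}, and \ref{thm:main}}\label{sec:proofs}

\subsection{One Extrapolation: The Proof of Theorem \ref{thm:gap}}

We will construct a table of integers, many of them zero, and show that its
first nonzero entry would have absolute value less than $1$ if $\Lambda$ were
too small.

Assume $0<|\Lambda|\leq1$ and use induction on $r$. If $r=1$ then
$|\Lambda|\geq\log2$. So let $r\geq2$, and reorder so that $b_r\neq0$. Set
\[ L:=h^{3r+1},\qquad K:=Lh^2,\qquad S:=h^3,\qquad Y:=2^{(r+3)Lh}. \]
The hypotheses remain true when $h$ is increased. So, at the cost of enlarging
$C_r$, we may assume that $h\geq70r$ and $L^r<2^h$. In particular $2L<2^h$. Let
$\mu$ range over the box $\{0,\ldots,L-1\}^r$, and write
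$\alpha^\mu:=\prod_i\alpha_i^{\mu_i}$.

Suppose first that $\alpha^\mu=\alpha^{\mu'}$ for two different points of the
box. Put $\nu:=\mu-\mu'$ and pick $i$ with $\nu_i\neq0$. Since
$\sum_j\nu_j\log\alpha_j=0$, we have
\[ \nu_i\Lambda=\sum_{j\neq i}(\nu_ib_j-\nu_jb_i)\log\alpha_j . \]
This is a nonzero form in $r-1$ logarithms, with coefficients of absolute value
at most $2^{2h}$. By induction $|\Lambda|\geq2^{-(2h)^{C_{r-1}}}/L$, which
suffices. So we may assume that {\bf the $\alpha^\mu$ are distinct}.

\medskip\noindent\fbox{\bf Step 1: A table with many zeros.}
Define
\[ \gamma(\mu):=(b_r\mu_i-b_i\mu_r)_{i=1}^{r-1}\in\Z^{r-1},\qquad
u_\mu:=\log\alpha^\mu,\qquad
v_\mu:=\frac1{b_r}\sum_{i=1}^{r-1}\gamma_i(\mu)\log\alpha_i . \]
Expanding gives $u_\mu-v_\mu=\mu_r\Lambda/b_r$. Hence
\begin{equation}\label{eq:uv}
0\leq u_\mu\leq rLh \qquad\text{and}\qquad |u_\mu-v_\mu|\leq L|\Lambda|.
\end{equation}
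For integers $p_\mu$ still to be chosen, our table consists of the integers
\[ \Phi(\tau,s):=\sum_\mu p_\mu\,\gamma(\mu)^\tau\alpha^{s\mu}
\qquad(\tau\in\Z_{\geq0}^{r-1},\ s=1,2,3,\ldots), \]
where $0^0=1$. Write $|\tau|:=\sum_i\tau_i$. The box has fewer than $2^h$
points, $|\gamma_i(\mu)|\leq2^{2h}$, and $Kh=LS$. So whenever $|\tau|<Kh$ we
have
\begin{equation}\label{eq:size}
\sum_\mu|\gamma(\mu)^\tau|\,\alpha^{s\mu}
\leq 2^h\cdot2^{2LhS}\cdot2^{rLhs}\leq Y^{\max\{s,S\}}.
\end{equation}
There are at most $(Kh)^{r-1}S=L^r/h\leq L^r/3$ pairs $(\tau,s)$ with
$|\tau|<Kh$ and $s\leq S$. By Lemma \ref{lemma:siegel} we can therefore choose
the $L^r$ integers $p_\mu$, not all zero, so that $|p_\mu|\leq Y^S$ and
\begin{equation}\label{eq:zeros}
\Phi(\tau,s)=0\qquad\text{whenever } |\tau|<Kh \text{ and } s\leq S.
\end{equation}

\medskip\noindent\fbox{\bf Step 2: The first nonzero entry.}
The $\alpha^\mu$ are distinct and nonzero, so Vandermonde's determinant shows
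that $\Phi(\bO,s)\neq0$ for some $s\leq L^r$. Among {\bf all} pairs with
$\Phi(\tau,s)\neq0$, fix one minimizing the positive integer $2^{|\tau|}s^K$.
Then $2^{|\tau|}s^K\leq L^{rK}<2^{Kh}$. Hence $s\leq L^r$ and $|\tau|<Kh$, and
\eqref{eq:zeros} forces $s>S$.

By minimality, $\Phi(\tau+\sigma,j)=0$ for all $1\leq j\leq s/2$ and all
$\sigma\in\Z_{\geq0}^{r-1}$ with $|\sigma|<K$. Now $v_\mu^k$ is a linear
combination of the $\gamma(\mu)^\sigma$ with $|\sigma|=k$, whose coefficients
do not depend on $\mu$. Setting $q_\mu:=p_\mu\gamma(\mu)^\tau$, we obtain
\begin{equation}\label{eq:vanish}
\sum_\mu q_\mu\,v_\mu^k\,e^{ju_\mu}=0\qquad(1\leq j\leq s/2,\ 0\leq k<K).
\end{equation}

\medskip\noindent\fbox{\bf Step 3: Estimating that entry.}
Take $N$ and the $w_{j,k}$ from Lemma \ref{lemma:hermite}, and note that
$Ks/3\leq N\leq Ks$. By \eqref{eq:vanish},
\begin{equation}\label{eq:split}
\Phi(\tau,s)=\sum_\mu q_\mu\Big[
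\Big(e^{su_\mu}-\sum_{j,k}w_{j,k}u_\mu^ke^{ju_\mu}\Big)
+\sum_{j,k}w_{j,k}\big(u_\mu^k-v_\mu^k\big)e^{ju_\mu}\Big].
\end{equation}
For the first part of the bracket, \eqref{eq:uv} and $h\geq70r$ give
\[ \frac{(su_\mu)^N}{N!}\leq\Big(\frac{e\,s\,u_\mu}{N}\Big)^N
\leq\Big(\frac{3er}{h}\Big)^N\leq8^{-N}\leq2^{-Ks}. \]
For the second, \eqref{eq:uv} gives $|u_\mu|,|v_\mu|\leq K$, and so
$|u_\mu^k-v_\mu^k|\leq kK^{k-1}L|\Lambda|\leq K^K|\Lambda|$ for $k<K$. Also,
$\sum_\mu|q_\mu|e^{su_\mu}\leq Y^SY^s\leq Y^{2s}$ by \eqref{eq:size}. Since
$\Phi(\tau,s)$ is a nonzero integer, \eqref{eq:split} and Lemma
\ref{lemma:hermite} now yield
\[ 1\leq|\Phi(\tau,s)|\leq Y^{2s}\left(2^{-Ks}+(2s)^NK^K|\Lambda|\right). \]
But $Y^22^{-K}=2^{Lh(2r+6-h)}\leq\frac12$. Therefore
\[ 1/|\Lambda|\leq2\,Y^{2s}(2s)^NK^K. \]
As $s\leq L^r$ and $N\leq KL^r$, the logarithm of the right-hand side is
bounded by a polynomial in $h$ that depends only on $r$. \qed

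\medskip\noindent{\bf Proof of Corollary \ref{cor:sign}:}
Let $\eta:=2^{-h^{C_r}}$, and write $\alpha_i=2^{t_i}y_i$ with $t_i\in\Z$ and
$1\leq y_i<2$. For $1\leq y\leq2$, the first $P$ terms of the series
$\log y=\sum_{k\geq1}(1-1/y)^k/k$ leave an error of at most $2^{-P}$. Applying
this to $2,y_1,\ldots,y_r$ with $P=O(h^{C_r})$, we compute in polynomial time a
rational $\Lambda'$ within $\eta/3$ of $\Lambda$. If $|\Lambda'|<\eta/2$ then
$\Lambda=0$, by Theorem \ref{thm:gap}. Otherwise $\Lambda$ has the sign of
$\Lambda'$. \qed

\subsection{One Inequality: The Proof of Theorem \ref{thm:root}}

Recall that $f$ has a real root as soon as it takes a value $\leq0$. Given a
bad term and a point $x$ with positive coordinates, we can make that term
negative by changing the sign of at most one coordinate. We call this
{\bf flipping} $x$. It preserves the absolute value of every term, and the
value of every good term.

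\medskip\noindent\fbox{\bf Case 1: No bad term.}
Here $f(x)\geq f(\bO)>0$ for all $x$. \qed

\medskip\noindent\fbox{\bf Case 2: A bad term $c_kx^{a_k}$ with $a_k$ a vertex.}
Choose $w\in\R^n$ with $w\cdot a_k>w\cdot a_j$ for all $j\neq k$. At
$x=(e^{tw_1},\ldots,e^{tw_n})$ with $t$ large, we have
$|c_k|x^{a_k}>\sum_{j\neq k}|c_j|x^{a_j}$. Flipping $x$ then makes $f$
negative. \qed

\medskip\noindent\fbox{\bf Case 3: A bad term $c_kx^{a_k}$, but none at a vertex.}
Let $d:=\dim\supp(f)$. The vertices have the same affine span as $\supp(f)$, so
there are at least $d+1$ of them. Since $a_k$ is not a vertex and $m\leq d+2$,
it follows that $m=d+2$, that the vertices are exactly the $a_j$ with
$j\neq k$, and that they are affinely independent. So all other terms are good,
and the $\lambda_j$ exist and are unique.

Write $f=g+R$, where $g:=c_kx^{a_k}+\sum_{j\in J}c_jx^{a_j}$. The
arithmetic-geometric mean inequality gives, for all $x\in\R^n$,
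\begin{equation}\label{eq:amgm}
\sum_{j\in J}c_jx^{a_j}\ \geq\
\prod_{j\in J}\Big(\frac{c_jx^{a_j}}{\lambda_j}\Big)^{\lambda_j}
=\ \Theta\,|x^{a_k}| .
\end{equation}

\noindent{\bf ($\Longrightarrow$):}
Suppose $f(x)=0$. The good terms sum to at least $f(\bO)>0$, so
$x^{a_k}\neq0$. By \eqref{eq:amgm},
$0\geq(\Theta-|c_k|)|x^{a_k}|+R(x)$, and each term of $R$ is nonnegative. Hence
$|c_k|\geq\Theta$. If equality holds then each term of $R$ vanishes at $x$
while $x^{a_k}$ does not, which implies $(\star)$.

\smallskip\noindent{\bf ($\Longleftarrow$):}
For any $\delta>0$ there are positive numbers $\rho,x_1,\ldots,x_n$ with
\[ c_jx^{a_j}=\rho\lambda_j\quad(j\in J),\qquad\qquad
c_jx^{a_j}=\rho\delta\quad(j\notin J\cup\{k\}). \]
Indeed, these equations are linear in $\log\rho,\log x_1,\ldots,\log x_n$, and
their coefficient rows $(-1,a_j)$ are linearly independent. The equality in
\eqref{eq:amgm} shows that $\Theta|x^{a_k}|=\rho$. After flipping $x$, we thus
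have
\[ g(x)=\rho\,(1-|c_k|/\Theta)\qquad\text{and}\qquad R(x)\leq m\rho\delta. \]
If $|c_k|>\Theta$ then $f(x)<0$ for small $\delta$. If instead $|c_k|=\Theta$
and $(\star)$ holds, then $g(x)=0$, and we reset to $0$ every variable absent
from $x^{a_k}$. No such variable occurs in $g$, because
$a_k=\sum_{j\in J}\lambda_ja_j$ is a positive combination of nonnegative
vectors. So $g$ still vanishes, and now $R$ vanishes as well, by
$(\star)$. \qed

\subsection{The Threshold: The Proof of Theorem \ref{thm:main}}

We dispose of the two hardness results first.

\medskip\noindent\fbox{\bf The Proof of Assertion (3):}
Given an instance $T_1,\ldots,T_q\subseteq\{1,\ldots,\ell\}$ of Positive 1-in-3
SAT, form the polynomials
\[ x_i^2-y_i,\quad y_i-x_i-2\quad(1\leq i\leq\ell),\qquad\qquad
\sum_{i\in T_j}x_i\quad(1\leq j\leq q). \]
These $2\ell+q$ polynomials in $2\ell$ variables make up a system in $\cS$. The
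first $2\ell$ of them vanish iff $x_i\in\{2,-1\}$ and $y_i=x_i^2$ for all $i$.
Three numbers from $\{2,-1\}$ sum to $0$ iff exactly one of them is $2$. So the
system has a real root iff the instance has a solution. \qed

\medskip\noindent\fbox{\bf The Proof of Assertion (4):}
Let $F$ be the sum of the squares of the polynomials above, and let
$t\leq9(2\ell+q)$ be its number of terms. The monomials $1$, $x_i^4$, $y_i^2$
occur in $F$ with coefficients $4\ell$, $1$, $2$, so $\dim\supp(F)=2\ell$. We
now pad with new variables, as in \cite{brs04}. Put
\[ G:=F+z_1^2+\cdots+z_M^2,\qquad M:=t^{\lceil1/\eps\rceil}. \]
Then $G$ is a sum of squares in $n:=2\ell+M$ variables, $\dim\supp(G)=n$, and
$G$ has $M+t\leq n+n^\eps$ terms. So $G\in\cC_\eps$. For fixed $\eps$ we can
write down $G$ in polynomial time, and $G$ has a real root iff our system
does. \qed

\medskip\noindent\fbox{\bf The Proof of Assertion (1):}
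For $f\in\cA$, the third case of Theorem \ref{thm:root} cannot occur. So $f$
has {\bf no} real root iff it has a constant term, all its coefficients have
the same sign, and all its exponents are even. A fixed finite automaton can
check this while reading the input. Composing its transition maps along a
balanced binary tree gives uniform circuits of linear size and logarithmic
depth. \qed

\medskip
The remaining assertion follows by turning Theorem \ref{thm:root} into an
algorithm.

\medskip\noindent{\bf Algorithm {\tt RealRoot}}\\
{\bf Input:} A polynomial $f=\sum_{j=1}^mc_jx^{a_j}\in\cB_n$.\\
{\bf Output:} {\tt Yes} if $f$ has a real root, and {\tt No} otherwise.\\
{\bf Description:}
\begin{enumerate}
\item If $f(\bO)=0$, return {\tt Yes}. If $f(\bO)<0$, replace $f$ by $-f$.
\item If no term is bad, return {\tt No}. If two or more are bad, return
{\tt Yes}. Otherwise let $c_kx^{a_k}$ be the bad term.
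\item Solve the linear system $\sum_{j\neq k}\lambda_j(1,a_j)=(1,a_k)$. If it
has no solution, or its solution has a negative entry, return {\tt Yes}.
\item Let $J:=\{j\neq k\mid\lambda_j>0\}$, and write $\lambda_j=b_j/B$ for
$j\in J$, with $b_j$ and $B$ positive integers. Using Corollary
\ref{cor:sign}, find the sign of
\[ \Lambda:=B\log|c_k|+\sum_{j\in J}b_j\log b_j-\sum_{j\in J}b_j\log(Bc_j). \]
\item If $\Lambda>0$, or if $\Lambda=0$ and $(\star)$ holds, return {\tt Yes}.
Otherwise return {\tt No}.
\end{enumerate}

\noindent\fbox{\bf The Proof of Assertion (2):}
The $m$ vectors $(1,a_j)$ span a space of dimension $m-1$. If the system in
Step (3) is solvable, then the $m-1$ vectors with $j\neq k$ already span this
space, so the solution is unique. Step (3) therefore returns {\tt Yes} exactly
when $a_k$ is a vertex. Since $\Lambda=B\log(|c_k|/\Theta)$, every answer is
correct by Theorem \ref{thm:root}.

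Steps (1)--(3) and (5) take polynomial time. In particular $B$ and the $b_j$
have polynomially many digits, if we take $B$ to be the least common
denominator. The form $\Lambda$ involves at most $2n+3$ logarithms of positive
integers. So for fixed $n$, Step (4) also takes polynomial time, by Corollary
\ref{cor:sign}. \qed

\section{The Proof of Lemma \ref{lemma:hermite}}\label{sec:hermite}

For continuous functions on $[0,\infty)$, the convolution
$(\varphi*\psi)(u):=\int_0^u\varphi(t)\psi(u-t)\,dt$ is bilinear, commutative,
and associative. Let $E_z(u):=e^{zu}$. Direct integration gives
\begin{equation}\label{eq:rules}
E_y*E_z=\frac{E_y-E_z}{y-z}\quad(y\neq z),\qquad\qquad
(\underbrace{E_z*\cdots*E_z}_{k+1\text{ factors}})(u)=\frac{u^k}{k!}\,e^{zu}.
\end{equation}
Let $z_1,\ldots,z_N$ be a list containing each of
$1,\ldots,\lfloor s/2\rfloor$ exactly $K$ times, and put
\[ H:=E_s*E_{z_1}*\cdots*E_{z_N},\qquad\qquad Q:=\prod_{i=1}^N(s-z_i). \]
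Then $1\leq Q\leq s^N$. Since $0\leq E_{z_i}\leq E_s$, the second identity in
\eqref{eq:rules} gives
\[ 0\leq Q\,H(u)\leq e^{su}\,\frac{(su)^N}{N!}. \]

Now expand $H$. Whenever a product has two different factors, apply the first
identity in \eqref{eq:rules} to such a pair, taking $E_s$ as one member if it
is present. This replaces the product by two products, each with one factor
deleted. As the subscripts are integers, the coefficients do not grow in
absolute value. The process therefore ends with at most $2^N$ products of equal
factors, each with a coefficient of absolute value at most $1$.

Exactly one of these involves $E_s$, namely $E_s/Q$. By the second identity,
each of the others is a multiple of some $u^ke^{ju}/k!$ with $1\leq j\leq s/2$
and $0\leq k<K$. Hence
\[ Q\,H(u)=e^{su}-\sum_{j,k}w_{j,k}\,u^ke^{ju}\qquad\text{with}\qquad
\sum_{j,k}|w_{j,k}|\leq2^NQ\leq(2s)^N, \]
and the lemma follows. \qed

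\begin{thebibliography}{99}

\bibitem{baker66} A.\ Baker, {\it Linear forms in the logarithms of algebraic
numbers}, Mathematika 13 (1966), 204--216.

\bibitem{baker77} A.\ Baker, {\it The theory of linear forms in logarithms},
in Transcendence Theory: Advances and Applications, Academic Press, 1977,
1--27.

\bibitem{brs04} F.\ Bihan, J.\ M.\ Rojas, and C.\ E.\ Stella, {\it First steps
in algorithmic real fewnomial theory}, arXiv:math/0411107.

\bibitem{brs09} F.\ Bihan, J.\ M.\ Rojas, and C.\ E.\ Stella, {\it Faster real
feasibility via circuit discriminants}, Proceedings of ISSAC 2009;
arXiv:0901.4400.

\bibitem{cs} V.\ Chandrasekaran and P.\ Shah, {\it Relative entropy
relaxations for signomial optimization}, SIAM J.\ Optim.\ 26 (2016),
1147--1173.

\bibitem{dressler} M.\ Dressler, {\it Real zeros of SONC polynomials},
arXiv:1909.06707.

\bibitem{esy} K.\ Etessami, A.\ Stewart, and M.\ Yannakakis, {\it A note on
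the complexity of comparing succinctly represented integers, with an
application to maximum probability parsing}, arXiv:1304.5429.

\bibitem{gj} M.\ R.\ Garey and D.\ S.\ Johnson, {\it Computers and
Intractability}, W.\ H.\ Freeman, 1979.

\bibitem{harper} A.\ J.\ Harper, {\it A version of Baker's theorem on linear
forms in logarithms}, expository notes, 2010.

\bibitem{idw} S.\ Iliman and T.\ de Wolff, {\it Amoebas, nonnegative
polynomials and sums of squares supported on circuits}, Res.\ Math.\ Sci.\ 3
(2016); arXiv:1402.0462.

\bibitem{mahler} K.\ Mahler, {\it Zur Approximation der Exponentialfunktion
und des Logarithmus I}, J.\ Reine Angew.\ Math.\ 166 (1932), 118--136.

\bibitem{matveev} E.\ M.\ Matveev, {\it An explicit lower bound for a
homogeneous rational linear form in the logarithms of algebraic numbers II},
Izv.\ Math.\ 64 (2000), 1217--1269.

\bibitem{rez78} B.\ Reznick, {\it Extremal PSD forms with few terms}, Duke
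Math.\ J.\ 45 (1978), 363--374.

\bibitem{rez89} B.\ Reznick, {\it Forms derived from the arithmetic-geometric
inequality}, Math.\ Ann.\ 283 (1989), 431--464.

\bibitem{schaefer} T.\ J.\ Schaefer, {\it The complexity of satisfiability
problems}, Proceedings of STOC 1978, 216--226.

\bibitem{schrijver} A.\ Schrijver, {\it Theory of Linear and Integer
Programming}, Wiley, 1986.

\bibitem{wald} M.\ Waldschmidt, {\it Linear Independence of Logarithms of
Algebraic Numbers}, Institute of Mathematical Sciences, Madras, 1992.

\bibitem{ziegler} G.\ M.\ Ziegler, {\it Lectures on Polytopes}, Springer,
1995.

\end{thebibliography}
\end{document}
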